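\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
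\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sZ}{\mathsf{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\rad}{rad}

\title[Intersection cohomology of Uhlenbeck spaces]{Intersection cohomology of the Uhlenbeck spaces of noncommutative projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the stalks of the IC sheaf of the Uhlenbeck moduli space for every noncommutative projective plane and for all values of the rank, the degree and the second Chern class. If the plane is not finite over its center, this sheaf is the direct image of the IC sheaf of the Gieseker space, and its stalks are sums of IC stalks of moduli spaces of a symmetric quiver. The case of rank one on the Weyl plane is the theorem of Finkelberg, Ginzburg, Ionov and Kuznetsov on the Calogero--Moser space.
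\end{abstract}

\maketitle

\section{Introduction}

\subsection{Noncommutative planes}\label{planes}
Let $A$ be an Artin--Schelter regular $\BC$-algebra of dimension $3$ with the Hilbert series of a polynomial ring in three variables. It defines a {\sf noncommutative projective plane} $X$, with $\coh X=\qgr A$. Examples are the ordinary plane, the Sklyanin planes, and the {\sf Weyl plane}, given by $[x,z]=[y,z]=0$, $[x,y]=\tau z^2$ with $\tau\neq0$.

A sheaf $T$ is {\sf Artin} if its Hilbert polynomial is a constant $\ell(T)$. We call the simple Artin sheaves the {\sf points} of $X$. The Serre functor has the form $\omega[2]$, where $\omega$ is an autoequivalence of $\coh X$, and $\omega$ permutes the points.

The plane is {\sf finite over its center} if $A$ can be chosen to be a finite module over its center. If it is not, all points $S$ have $\ell(S)=1$ and are parameterized by a cubic curve \cite{A,IM}. This holds for the Weyl plane, where the points form a line $\BP^1$ fixed pointwise by $\omega$. It also holds for the Sklyanin plane of a translation $\sigma$ of infinite order, where $\omega$ acts on the elliptic curve by $\sigma^{\pm3}$.

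\subsection{The Gieseker and Uhlenbeck spaces}
Fix a rational slope $\mu$. After a twist we may assume $0\le\mu<1$. By a {\sf stable bundle} we mean a Mumford stable locally free sheaf of slope $\mu$. Let $\alpha=(r,d,n)$ be a class of rank $r$, degree $d=\mu r$ and second Chern class $n$. Nevins and Stafford \cite{NS} constructed the Gieseker moduli space $G_\alpha$. Finkelberg, Ginzburg, Ionov and Kuznetsov \cite{FGIK} defined the Uhlenbeck space $U_\alpha$ of the Weyl plane and a projective morphism $\gamma\colon G_\alpha\to U_\alpha$. Their definition, recalled in Section~\ref{moduli}, makes sense for any $X$.

The points of $U_\alpha$ are the finite formal sums
\[
x=m+D,\qquad m=\sum_E m_E\,E,\qquad D=\sum_S D_S\,S,
\]
of stable bundles $E$ and points $S$, such that $E_m:=\bigoplus E^{\oplus m_E}$ has rank $r$ and $c_2(E_m)+\ell(D)=n$. Thus $U=\bigsqcup_\alpha U_\alpha$, with rank zero included, is the free commutative monoid on the stable bundles and the points. Let $U^\circ_\alpha\subset U_\alpha$ be the smooth open set of stable bundles.

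For the Weyl plane and $\alpha=(1,0,n)$, the variety $U^\circ_\alpha$ is the Calogero--Moser space. In this case it is proved in \cite{FGIK} that $\gamma$ is small, and the stalks of $\IC(U_\alpha)$ are found by degenerating $\gamma$ to the Hilbert--Chow morphism. For the ordinary plane and coprime $r,d$, the map $\gamma$ is semismall and its direct image was determined by Baranovsky \cite{Ba}; see \cite{BFG} for framed bundles. If $r$ and $d$ have a common factor, $G_\alpha$ can be singular. Its global intersection cohomology in the commutative case was computed by Manschot and Mozgovoy \cite{MM}. We know of no earlier formula for the stalks of $\IC(U_\alpha)$ on a noncommutative plane beyond that of \cite{FGIK}, and of no general formula in the non-coprime case on any plane.

\subsection{The main theorem}\label{mainsec}
A {\sf string} is a pair $s=(S,k)$ of a point and an integer $k\ge1$. We put
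\[
\bar s=S+\omega S+\dots+\omega^{k-1}S\in U,\qquad \ell_s=\ell(S).
\]
Let $\Gamma$ be the symmetric quiver whose vertices are the stable bundles and the strings, with
\begin{itemize}
\item $\dim\Ext^1(E,E')$ arrows from a bundle $E$ to a bundle $E'$;
\item $r(E)\ell_s$ arrows in each direction between a bundle $E$ and a string $s$;
\item one loop at each string.
\end{itemize}
Let $v$ be a finitely supported dimension vector. If $\Gamma$ has simple representations of dimension $v$, let $I(v)$ be the IC stalk at the origin of the affine moduli space of its $v$-dimensional representations. Otherwise put $I(v)=0$. For $x\in U$ let $\fP(x)$ be the finite set of those $v$ for which $\sum v_EE+\sum v_s\bar s=x$.

Points of $X$ move in families of dimension at most two. Let $\nu\colon Y\to U$ be the normalization of the closure of the two-dimensional families (Section~\ref{strat}). Thus $Y=\BP^2$ for the ordinary plane, and $Y=\emptyset$ if $X$ is not finite over its center.

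For a graded vector space $H$ put $P(H)=\sum_i\dim H^i\,(-t)^i$. We write $q=t^2$ and $(u;q)_k=\prod_{i=0}^{k-1}(1-q^iu)$. We work with arbitrary formal sums $\sum_{x\in U}f_x\,e^x$, where $f_x\in\BQ(\!(t^{-1})\!)$ and $e^xe^y=e^{x+y}$. Put $\Exp f=\exp\sum_{k\ge1}\psi_k(f)/k$, where $\psi_k(t)=t^k$ and $\psi_k(e^x)=e^{kx}$, and let $\Log$ be its inverse. With $\chi$ denoting the Euler form, define
\[
\Pi_R=\prod_{s}\ \prod_{c=1}^{R\ell_s}\frac1{1-q^{-c}e^{\bar s}},
\qquad
\sN=\sum_m\frac{(-t)^{\chi(E_m,E_m)}}{\prod_E(q;q)_{m_E}}\;e^m\,\Pi_{r(E_m)} .
\]
Each coefficient of these series involves finitely many factors. Finally, let $\CI$ be the complex on $U$ whose restriction to $U_\alpha$ is the IC sheaf of the closure of $U^\circ_\alpha$.

\begin{Thm}\label{main}
Let $X$ be any noncommutative projective plane and let $\alpha$ be any class with $U^\circ_\alpha\ne\emptyset$.

\textup{(1)} The set $U^\circ_\alpha$ is dense in $U_\alpha$, so that $\CI|_{U_\alpha}=\IC(U_\alpha)$. This complex is smooth along the stratification by type of Section~\ref{strat}, and its stalks are pure.

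\textup{(2)} If $X$ is not finite over its center, then $\gamma_*\IC(G_\alpha)\cong\IC(U_\alpha)$, and for every $x\in U_\alpha$
\[
\IC(U_\alpha)_x\cong\bigoplus_{v\in\fP(x)}I(v)
\]
as graded vector spaces.

\textup{(3)} For every $X$ the stalks are given by
\[
\sum_{x\in U}P(\CI_x)\,e^x=(t-t^{-1})\,\Log(\sN)\cdot\prod_{y\in Y}\prod_{k\ge1}\bigl(1-q^{-1}e^{k\nu(y)}\bigr).
\]
\end{Thm}

The assumption $U^\circ_\alpha\neq\emptyset$ loses nothing. By Proposition~\ref{dense}, every other nonempty Uhlenbeck space of positive rank receives a finite bijective morphism from one covered by the theorem, or from a symmetric power of the ordinary plane.

In the coprime case the answer is a product.

\begin{Cor}\label{coprime}
Assume that $X$ is not finite over its center, $\gcd(r,d)=1$ and $U_\alpha\neq\emptyset$. Then $\gamma$ is a small resolution, and $P(\IC(U_\alpha)_{E+D})$ is the coefficient of $e^D$ in $(-t)^{-\dim\Ext^1(E,E)}\,\Pi_r$. On the Weyl plane, for $D=\sum\lambda_iS_i$ with distinct $S_i\in\BP^1$, the stalk is
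\[
\bigotimes_i\Bigl(\ \bigoplus_{|\rho^1|+\dots+|\rho^r|=\lambda_i}\BQ\bigl[2l(\rho^1)+4l(\rho^2)+\dots+2r\,l(\rho^r)\bigr]\Bigr)\bigl[\dim\Ext^1(E,E)\bigr],
\]
where $\rho^1,\dots,\rho^r$ are partitions and $l$ is the number of parts.
\end{Cor}

For $r=1$ the last formula is the main theorem of \cite{FGIK}.

\begin{Rem}
On a Sklyanin plane with $\sigma$ of infinite order, the strings in an $\omega$-orbit correspond to the positive roots of type $A_\infty$. For $r=1$ the stalks are therefore given by the $q$-analogue of Kostant's partition function, as for Laumon's resolution \cite{Ku}.

For a non-coprime example take $\alpha=(2,0,n)$ with $n\ge2$, and $x=2\CO+S_1+\dots+S_n$ with distinct $S_i$. Then $(-t)^{4n-3}P(\CI_x)$ equals
\[
\frac{(1+q)^{n-1}-(2q)^{n-1}}{1-q}\quad\text{on the Weyl plane},\qquad
\frac{1-q^{2\lfloor n/2\rfloor}}{1-q^2}\quad\text{on the ordinary plane}.
\]
\end{Rem}

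The proof uses the smooth stack $\fF$ of all Mumford semistable torsion free sheaves. We count the fibers of $\fF\to U$ by two M\"obius inversions, and we show that their cohomology is pure by means of the radical filtration. The cohomological integrality theorem \cite{MR,Me,BDIKP}, which we quote, then yields the stalks.

\subsection{Organization of the paper}
Section~\ref{sec2} describes the abelian category whose moduli space is $U$. In Section~\ref{sec3} we compute the cohomology of the fibers of $\fF\to U$ and prove Theorem~\ref{main}. Two propositions of Section~\ref{sec2} are proved in the Appendix.

\medskip\noindent
\textbf{Notation.} Cohomology has rational coefficients, IC sheaves are perverse, and moduli spaces carry the reduced structure. We write $\hom$ and $\ext^i$ for the dimensions of $\Hom$ and $\Ext^i$.

\section{Sheaves on noncommutative planes and Kronecker complexes}\label{sec2}

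\subsection{Sheaves on a noncommutative plane}
We use the following standard facts. See \cite{ATV1,ATV2,NS} and \cite[Appendix~A]{DV}, and \cite[\S2]{FGIK} for a summary in the case of the Weyl plane.

\smallskip
(P1) The category $\coh X$ is noetherian with finite-dimensional $\Ext$ spaces, and $H^\bullet(\CO(i))$ has the same dimensions as on $\BP^2$. There is a functorial duality $\Ext^i(V,W)\cong\Ext^{2-i}(W,\omega V)^*$ on the bounded derived category. Here $\omega$ is the twist by $-3$ composed with the pullback by the Nakayama automorphism of $A$.

\smallskip
(P2) The collection $(\CO(-1),\CO,\CO(1))$ is full, strong and exceptional. Its dual collection is $(\CO(2),Q_1,\CO(1))$, where $Q_1$ is a locally free quotient of $\CO(1)^{\oplus3}$ and a subsheaf of $\CO(2)^{\oplus3}$. The {\sf Kronecker complexes}
\[
V=\{V_{-1}\otimes\CO(-1)\to V_0\otimes\CO\to V_1\otimes\CO(1)\},
\]
placed in degrees $-1,0,1$, are the representations of a quiver with relations. They form the heart $\CA$ of a bounded $t$-structure. An object $V$ lies in $\CA$ if and only if $\Ext^i(Q,V)=0$ for $i\neq1$ and all $Q$ in the dual collection.

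\smallskip
(P3) Rank and degree are additive. A sheaf of rank zero has nonnegative degree, and its degree vanishes exactly when it is Artin. A nonzero Artin sheaf has $\ell>0$. Torsion free sheaves have Harder--Narasimhan filtrations for Mumford and for Gieseker stability.

\smallskip
(P4) The dual $F^*=\underline{\Hom}(F,\CO)$ is a sheaf on the opposite plane, and $F$ is called locally free if $\underline{\Ext}^{>0}(F,\CO)=0$. A torsion free sheaf $F$ embeds into the locally free sheaf $F^{**}$ with Artin quotient. For $\CE$ locally free and $T$ Artin, $\Ext^{>0}(\CE,T)=0$ and $\underline{\Ext}^i(T,\CO)=0$ for $i\ne2$. By duality, $\Ext^{<2}(T,\CE)=0$.

\smallskip
(P5) Either $X$ is the ordinary plane, or there is a normal element $g\in A_3$ such that $\qgr(A/gA)$ is the category of coherent sheaves on a cubic curve. In the second case this curve parameterizes the points with $\ell=1$.

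\smallskip
A sheaf with zero restriction to the cubic has bounded Hilbert function, so it is Artin. Hence every nonzero sheaf has a point as a quotient.

For $V,W\in\CA$ the spaces $\Ext^\bullet(V,W)$ and their products are computed by the $\Hom$ complex
\[
C^p(V,W)=\bigoplus_j\Hom(V_j,W_{j+p})\otimes A_p,\qquad p=0,1,2 .
\]
So the Euler form on dimension vectors is
\begin{equation}\label{euler}
\chi(a,b)=\sum_ja_jb_j-3(a_{-1}b_0+a_0b_1)+6a_{-1}b_1 .
\end{equation}
We identify classes with dimension vectors. The rank of $a$ is $a_0-a_{-1}-a_1$ and its degree is $a_{-1}-a_1$. If $T$ is Artin, then $T[-1]$ lies in $\CA$ and has dimension $\ell(T)\cdot(1,2,1)$.

\subsection{Semistable Kronecker complexes}
Put $\theta(V)=\mu\, r(V)-\deg V$. Up to a positive factor this is the polarization $\theta^0$ of \cite{FGIK}. Let $\CC\subset\CA$ consist of the complexes $V$ with $\theta(V)=0$ and $\theta(V')\ge0$ for all subobjects $V'$. It is an abelian category of finite length, closed under extensions. Let $\CF$ be the category of Mumford semistable torsion free sheaves of slope $\mu$, together with $0$. The next proposition is proved in the Appendix.

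\begin{Prop}\label{category}
An object $V$ of the derived category lies in $\CC$ if and only if $\CH^0V\in\CF$, the sheaf $\CH^1V$ is Artin, and the other cohomology sheaves vanish. The simple objects of $\CC$ are the stable bundles and the shifted points $S[-1]$.
\end{Prop}

We call the objects $T[-1]$ of $\CC$ Artin as well. The subcategory $\CF\subset\CC$ consists of the objects without nonzero Artin quotients. In particular, it is closed under quotients and extensions. Each $F\in\CF$ fits into an exact sequence in $\CC$
\[
0\to(F^{**}/F)[-1]\to F\to F^{**}\to0,
\]
and $F^{**}$ has no nonzero Artin subobjects, by (P4).

By \eqref{euler}, the form $\chi$ is symmetric on $\ker\theta$, and $\chi(V,T[-1])=-r(V)\ell(T)$. For classes of positive rank in $\ker\theta$ it reads
\begin{equation}\label{disc}
\chi(\alpha,\beta)=r(\alpha)r(\beta)\bigl(1-\Delta(\alpha)-\Delta(\beta)\bigr),\qquad \Delta=\mu^2/2-\mathrm{ch}_2/r .
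\end{equation}
The function $r\Delta$ is additive.

\begin{Lem}\label{ext2}
\textup{(1)} If $F,F'\in\CF$, then $\Ext^2(F,F')=0$.

\textup{(2)} If $L,L'$ are simple objects of $\CC$, then $\Ext^2(L,L')^*=\Hom(L',\omega L)$ vanishes unless both are Artin and $L'\cong\omega L$.
\end{Lem}

\begin{proof}
The sheaf $\omega F$ is torsion free and semistable of slope $\mu-3$, so $\Hom(F',\omega F)=0$. For a stable bundle $E$ and a point $S$ we have $\Ext^2(E,S[-1])=\Ext^1(E,S)=0$ and $\Ext^2(S[-1],E)=\Ext^3(S,E)=0$. For two points use Schur's lemma.
\end{proof}

\subsection{Moduli spaces}\label{moduli}
Let $R_\alpha$ be the scheme of differentials on a fixed graded space of dimension $\alpha$ that define objects of $\CC$. The {\sf Uhlenbeck space} $U_\alpha$ is King's quotient \cite{K} of $R_\alpha$ by $\GL_\alpha$. It is projective, and its points are the semisimple objects of $\CC$ of class $\alpha$. We write $S$ for the point of $U$ defined by $S[-1]$. The addition map $U\times U\to U$ is proper with finite fibers, hence finite.

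The objects of $\CF$ form an open substack $\fF_\alpha\subset[R_\alpha/\GL_\alpha]$. By Lemma~\ref{ext2} it is smooth of dimension $-\chi(\alpha,\alpha)$. Let $\pi\colon\fF=\bigsqcup\fF_\alpha\to U$ be the natural map, and let $\fF_x$ be its fiber over $x$.

The Gieseker semistable sheaves form an open substack $\fG_\alpha\subset\fF_\alpha$. It is the semistable locus for a small perturbation of $\theta$, see \cite[\S\S6, 7]{NS} and \cite[\S2]{FGIK}. The corresponding quotient is $G_\alpha$, and $\pi$ induces $\gamma\colon G_\alpha\to U_\alpha$. At fixed slope, a larger reduced Hilbert polynomial means a smaller $\Delta$.

\subsection{Stratifications}\label{strat}
Let $\Sigma\subset U$ be the locus of points of $X$. Since $\chi(S,S)=0$, we have $\ext^1(S,S)=1+\hom(S,\omega S)\le2$. So the components of $\Sigma$ have dimension at most two. Let $Y^\circ$ be the union of the two-dimensional ones. It is smooth, and $\omega$ fixes all its points. We define $\nu\colon Y\to U$ as the normalization of the closure of $Y^\circ$.

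Write $x=\sum k_iL_i$ with distinct simple objects $L_i$. The {\sf type} of $x$ consists of the numbers $k_i$, the classes $\beta_i$ of the $L_i$, and the set of pairs $(i,j)$ with $L_j\cong\omega L_i$, all up to renumbering. By Lemma~\ref{ext2} the type determines the numbers $\ext^p(L_i,L_j)$. Consider the finite map $\prod U_{\beta_i}\to U_\alpha$, $(x_i)\mapsto\sum k_ix_i$. The preimage of the set of points of the given type consists of tuples of distinct simple objects, and it is locally closed by semicontinuity of $\ext^2$. So this set is locally closed, and its preimage is a finite covering of it. We obtain the {\sf stratification by type}. For the Weyl plane in rank one it is the stratification of \cite{FGIK}.

The following result is also proved in the Appendix.

\begin{Prop}\label{dense}
Let $r(\alpha)>0$ and $U_\alpha\neq\emptyset$. Then one of the following holds.
\begin{itemize}
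\item[(a)] Stable bundles are dense in $\fF_\alpha$, in $G_\alpha$ and in $U_\alpha$.
\item[(b)] There is a stable bundle $E$ with $r(E)<r(\alpha)$ and $\chi(E,\alpha)>0$. In this case $U^\circ_\alpha=\emptyset$, and $x\mapsto x+E$ is a finite bijective morphism $U_{\alpha-[E]}\to U_\alpha$.
\item[(c)] $X$ is the ordinary plane and $\alpha=(1,0,n)$ with $n>0$. In this case $U^\circ_\alpha=\emptyset$, and $D\mapsto\CO+D$ is a finite bijective morphism $S^n\BP^2\to U_\alpha$.
\end{itemize}
\end{Prop}

\section{The fibers and the IC sheaf}\label{sec3}

For a stack $\fM$ of finite type with affine stabilizers, let
\[
w(\fM)=\sum_{i,j}(-1)^i\dim\mathrm{gr}^W_jH^i_c(\fM)\,t^j .
\]
This is a ring homomorphism from the Grothendieck ring of stacks to $\BQ(t)$, and $\deg w(\fM)=2\dim\fM$. If $H^\bullet_c(\fM)$ is pure, then $w(\fM)=P(H^\bullet_c(\fM))$. We write $\int$ for integration of constructible functions with respect to $w$. We will use the $q$-binomial theorem in the form
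\begin{equation}\label{binom}
\sum_k(-u)^kq^{\binom k2}\,w(\mathrm{Gr}(k,h))=(u;q)_h .
\end{equation}
For $u=1$ and $h>0$ this sum vanishes. The $\Hom$ spaces and double duals used below form algebraic families over the pieces of a suitable stratification of the base. So the Grassmannians that occur are fibers of piecewise Grassmann bundles.

\subsection{Punctual Quot spaces}
Let $\CE$ be a locally free sheaf and let $D$ be a sum of points. Denote by $\Quot(\CE,D)$ the space of subsheaves $F\subset\CE$ such that $\CE/F$ is Artin with composition factors $D$. It is open in the vector bundle with fibers $\Hom(\CE,T)$ over the stack of such Artin sheaves $T$.

\begin{Prop}\label{quot}
If $\CE$ has rank $R$, then $\sum_Dq^{-R\ell(D)}\,w(\Quot(\CE,D))\,e^D=\Pi_R$.
\end{Prop}

For commutative surfaces this is Yoshioka's formula \cite{Y}. Lynch \cite{Ly} proved a formula of the same shape over two-dimensional semilocal rings with a suitable invertible ideal. The argument below needs only Serre duality.

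\begin{proof}
For $F\subset\CE$ with Artin quotient put $h_S(F)=\hom(S,\CE/F)$. By (P4) this equals $\ext^1(S,F)$. Serre duality gives $\Ext^2(F,S)=0$ and $\ext^1(F,S)=\ext^1(\omega^{-1}S,F)$. Since $\chi(F,S)=R\ell(S)$, we get
\begin{equation}\label{topsocle}
\hom(F,S)=R\ell(S)+h_{\omega^{-1}S}(F).
\end{equation}
Introduce variables $u=(u_S)$ and put
\[
\Phi(u)=\sum_De^D\int_{F\in\Quot(\CE,D)}\ \prod_S(u_S;q)_{h_S(F)} .
\]
Consider the pairs $F\subset F'\subset\CE$ with $F'/F\cong\bigoplus S^{\oplus k_S}$. For fixed $F$ they are parameterized by $\prod\mathrm{Gr}(k_S,h_S(F))$. So by \eqref{binom}, $\Phi(u)$ is the integral of $e^{[\CE/F]}\prod(-u_S)^{k_S}q^{\binom{k_S}2}$ over all such pairs. For fixed $F'$ the pairs are parameterized by $\prod\mathrm{Gr}(k_S,\hom(F',S))$. Integrating over $F$ first and using \eqref{topsocle}, we find
\[
\Phi(u)=\int_{F'}e^{[\CE/F']}\prod_S(u_Se^S;q)_{\hom(F',S)}
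=\Phi(u')\prod_S(u_Se^S;q)_{R\ell(S)},
\]
where $u'_S=q^{R\ell(S)}e^{\omega S}u_{\omega S}$.

We iterate this identity, starting with all $u_S=1$. Every nonzero Artin sheaf has a nonzero socle, so $\Phi(1)=1$. After $j$ steps the arguments are $q^{jR\ell(S)}e^{\omega S+\dots+\omega^jS}$, and the value of $\Phi$ at them tends to $\Phi(0)$ coefficientwise. Therefore
\[
1=\Phi(0)\prod_{s=(S,k)}\bigl(q^{(k-1)R\ell_s}e^{\bar s};q\bigr)_{R\ell_s}.
\]
We have $\Phi(0)=\sum w(\Quot(\CE,D))e^D$, and the substitution $e^D\mapsto q^{-R\ell(D)}e^D$ gives the claim.
\end{proof}

Let $\kappa(D)$ be the least number of strings $s_j$ with $\sum\bar s_j=D$. For $R>0$ the coefficient of $e^D$ in $\Pi_R$ has degree $-2\kappa(D)$ in $t$. So $\Quot(\CE,D)$ is nonempty, and
\begin{equation}\label{dimquot}
\dim\Quot(\CE,D)=R\ell(D)-\kappa(D).
\end{equation}

\subsection{Counting the fibers}
Put $\sZ=\sum_x(-t)^{\chi(x,x)}w(\fF_x)\,e^x$.

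\begin{Prop}\label{count}
We have $\sN\cdot\sZ=1$.
\end{Prop}

The idea is to apply the inversion formula in the Hall algebra, as in \cite{R}, to the category $\CC$ modulo its Artin objects.

\begin{proof}
For $x=m+D$ let $\fQ_x=[\Quot(E_m,D)/\Aut E_m]$. Its points are the sheaves $F\in\fF_x$ with $F^{**}\cong E_m$. Put $\epsilon(m)=\prod_E(-1)^{m_E}q^{\binom{m_E}2}$. We have
\[
w(\Aut E_m)=\epsilon(m)\prod_E(q;q)_{m_E},\qquad \chi(x,x)=\chi(E_m,E_m)-2r(E_m)\ell(D).
\]
So by Proposition~\ref{quot} the coefficient of $e^x$ in $\sN$ is $\epsilon(m)(-t)^{\chi(x,x)}w(\fQ_x)$.

Let $\mathfrak E_{x',x''}$ be the stack of exact sequences $0\to F'\to F\to F''\to0$ with $F'\in\fQ_{x'}$ and $F''\in\fF_{x''}$. Since $\Ext^2(F'',F')=0$,
\[
w(\mathfrak E_{x',x''})=q^{-\chi(x'',x')}\,w(\fQ_{x'})\,w(\fF_{x''}).
\]
As $\chi$ is symmetric, the coefficient of $e^x$ in $\sN\sZ$ is
\begin{equation}\label{hall}
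(-t)^{\chi(x,x)}\sum_{m'+D'+x''=x}\epsilon(m')\,w(\mathfrak E_{m'+D',x''}).
\end{equation}

Fix $F\in\fF_x$ and $m'$. We claim that the subsheaves $F'\subset F$ with $F'^{**}\cong E_{m'}$ and $F/F'\in\CF$ correspond bijectively to the subobjects of $F^{**}$ in $\CC$ isomorphic to $E_{m'}$. Given $F'$, the map $F'^{**}\to F^{**}$ is injective on sheaves. Its kernel in $\CC$ is a direct summand of the semisimple object $E_{m'}$, so it vanishes. Also $F'=F\cap F'^{**}$, because $F/F'$ is torsion free. Conversely, the quotient of $F^{**}$ by a subobject $E_{m'}$ lies in $\CF$. So $E_{m'}$ is a saturated subsheaf, and $F'=F\cap E_{m'}$ has the required properties.

These subobjects are parameterized by $\prod_E\mathrm{Gr}(m'_E,\hom(E,F^{**}))$. By \eqref{binom}, the sum in \eqref{hall} equals
\[
\int_{F\in\fF_x}\prod_E(1;q)_{\hom(E,F^{**})}.
\]
If $F\neq0$, the socle of $F^{**}$ is a nonzero sum of stable bundles, and the integrand vanishes.
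\end{proof}

\subsection{Purity}
The stratification in the next proof is an analogue of Iarrobino's stratification of the punctual Hilbert scheme by Hilbert--Samuel functions \cite{Ia}.

\begin{Thm}\label{pure}
For every $x\in U$ the space $H^i_c(\fF_x)$ is pure of weight $i$. The sheaves $R^i\pi_!\BQ$ are locally constant along the stratification by type.
\end{Thm}

\begin{proof}
\emph{Step 1. The strata.} Let $R_x\subset R_\alpha$ be the fiber over $x$. Consider sequences $L=(L_0,\dots,L_p)$ of nonzero semisimple objects of $\CC$ with sum $x$. There are finitely many of them. Let $\widetilde R_L$ be the variety of $V\in R_x$ equipped with a filtration $V=V^0\supset\dots\supset V^{p+1}=0$ such that $V^j/V^{j+1}\cong L_j$. Semisimple objects have closed orbits in the semistable locus, so $\widetilde R_L\to R_x$ is proper.

Let $R_L\subset R_x$ be the set of $V$ with $\rad^jV/\rad^{j+1}V\cong L_j$ for all $j$, where radicals are taken in $\CC$. Put $h(L)=\sum_j j\dim L_j$, using total dimensions. Any filtration with semisimple layers satisfies $V^j\supset\rad^jV$. So the radical filtration is the unique such filtration of $V$ with the least value of $h$. It follows that $\bigcup_{h(L)\le c}R_L$ is the union of the images of the $\widetilde R_L$ with $h(L)\le c$, and is closed. It also follows that $R_L$ is the image of $\widetilde R_L$ minus the strata with smaller $h$. Over $R_L$ the map $\widetilde R_L\to R_x$ is a proper bijection.

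The stack $\fF_x$ is the union of those $[R_L/\GL_\alpha]$ for which $L_0$ has no Artin summand. By the long exact sequences of the stratification, it suffices to prove that each of them has pure $H^\bullet_c$.

\smallskip
\emph{Step 2. Equations.} A filtration as above has extension classes $\xi_j\in\Ext^1(L_j,L_{j+1})$. It is the radical filtration if and only if
\begin{equation}\label{gen}
\phi\circ\xi_j\neq0\quad\text{for all $j\geq0$ and all nonzero maps $\phi$ from $L_{j+1}$ to a simple object.}
\end{equation}
Indeed, \eqref{gen} says that $\rad V^j+V^{j+2}=V^{j+1}$ for all $j$. By descending induction on $j$, this is equivalent to $\rad V^j=V^{j+1}$ for all $j$.

Put $C^i_k=\bigoplus_jC^i(L_j,L_{j+k})$, with differential $\partial$ and cohomology $\Ext^i_k$. Let $a_0$ be the differential of $\bigoplus L_j$. After a splitting of the underlying vector spaces, a filtered object has a differential $a=a_0+a_1+a_2+\cdots$ with $a_k\in C^1_k$. The equation $a^2=0$ reads
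\begin{equation}\label{mc}
\partial a_k+o_k=0,\qquad o_k:=\sum_{0<i<k}a_ia_{k-i}\in C^2_k .
\end{equation}
Let $M$ be the variety of solutions for which $\xi=[a_1]\in\Ext^1_1$ satisfies \eqref{gen}. Put $H=\prod\Aut L_j$ and $K=H\ltimes(1+\bigoplus_{k\ge1}C^0_k)$. By Step 1, $\GL_\alpha\times^KM\to R_L$ is a proper bijection. Since $K/H$ is an affine space, it remains to prove that $H^\bullet_c([M/H])$ is pure.

\smallskip
\emph{Step 3. The obstructions.} We claim that if $\xi$ satisfies \eqref{gen}, then for every $k\geq1$ the map
\begin{equation}\label{surj}
\Ext^1_k\to\Ext^2_{k+1},\qquad\eta\mapsto\xi\eta+\eta\xi,
\end{equation}
is surjective. By Serre duality, a functional on the target is a collection of maps $\phi_j\colon L_{j+k+1}\to\omega L_j$. Suppose that a nonzero functional kills the image, and take the least $j$ with $\phi_j\ne0$. Let $\eta\in\Ext^1(L_j,L_{j+k})$. The term $\eta\xi_{j-1}$ is paired with $\phi_{j-1}=0$. So $\phi_j$ kills $\xi_{j+k}\eta$ for all such $\eta$. By Serre duality again,
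\[
\phi_j\circ\xi_{j+k}=0\quad\text{in }\Ext^1(L_{j+k},\omega L_j).
\]
By Lemma~\ref{ext2}(2), $\phi_j$ factors through the Artin summand of $\omega L_j$. That summand is a semisimple object of $\CC$, so this contradicts \eqref{gen}.

\smallskip
\emph{Step 4. The structure of $M$.} Let $\Xi\subset\Ext^1_1$ be defined by \eqref{gen} and $\xi^2=0$. The differential of $\xi\mapsto\xi^2$ is the map \eqref{surj} for $k=1$, so $\Xi$ is smooth. Write $L_j=\bigoplus_BW_{j,B}\otimes B$, where $B$ runs over the simple objects. Condition \eqref{gen} says that $\xi_j$ defines injections $W_{j+1,B}^*\to\Ext^1(L_j,B)$. So the group $H'=\prod_{j\ge1}\Aut L_j$ acts freely on the set given by \eqref{gen}, and the quotient is a tower of Grassmann bundles. Its closed subvariety $\overline\Xi=\Xi/H'$ is therefore smooth and projective. Hence the stack $[\Xi/H]=[\overline\Xi/\Aut L_0]$ has pure $H_c^\bullet$.

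Let $M_k$ be the variety of tuples $(a_1,\dots,a_k)$ that satisfy \eqref{gen}, the first $k$ equations \eqref{mc}, and the condition $[o_{k+1}]=0$ in $\Ext^2_{k+1}$. The last condition makes sense because $C^3=0$. We have $M_k=M$ for large $k$, and $M_1\to\Xi$ is a torsor under $\partial C^0_1$.

Let $k\ge2$ and fix a point of $M_{k-1}$. The equation $\partial a_k=-o_k$ is solvable, and its solutions form a torsor under the cocycles of $C^1_k$. Adding a cocycle $z$ to $a_k$ changes $[o_{k+1}]$ by $\xi[z]+[z]\xi$. By Step 3, the map $M_k\to M_{k-1}$ is therefore surjective and is a torsor under a vector bundle. Thus $M\to\Xi$ is an $H$-equivariant tower of affine bundles, and $H^\bullet_c([M/H])$ is pure.

\smallskip
\emph{Step 5. Families.} Pull back to the covering of a stratum by ordered tuples of simple objects (Section~\ref{strat}). \'Etale locally on this reduced base the simple objects form families. The dimensions of their $\Ext$ spaces are constant, so the cocycles, coboundaries and $\Ext$ spaces form vector bundles. Steps 1--4 then apply over the base, and $\overline\Xi$ is smooth and projective over it. So each piece $[R_L/\GL_\alpha]$ has locally constant direct images with compact support. Local systems are closed under kernels, cokernels and extensions, which proves the second claim.
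\end{proof}

\subsection{The direct image}
On a commutative monoid with finite addition map $+$, complexes have a convolution $\CK*\CK'=+_*(\CK\boxtimes\CK')$. Symmetric powers are taken with the Koszul sign rule. For a complex $\CK$ on $U$ put $P(\CK)=\sum_xP(\CK_x)e^x$. Then $P(\CK*\CK')=P(\CK)P(\CK')$ and $P(\Sym\CK)=\Exp P(\CK)$.

Direct images with compact support from quotient stacks are complexes of mixed Hodge modules, bounded above. In any given range of degrees they are computed on finite-dimensional approximations. It is enough to read the isomorphisms below after an arbitrary perverse truncation from below. We omit Tate twists.

\begin{Thm}[Cohomological integrality]\label{integrality}
Let $\CG$ be an abelian subcategory, closed under extensions, of the category of representations of a finite quiver with relations. Suppose that its objects of each dimension $\alpha$ are the semistable representations for some polarization, and let $p\colon\fM_\alpha\to M_\alpha$ be the map from their stack to their moduli space. Suppose that $\Ext^{\ge2}$ vanishes on $\CG$ and that the Euler form is symmetric on $\CG$. Then $p_!\BQ_{\fM_\alpha}$ is pure, and
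\[
\bigoplus_\alpha p_!\BQ_{\fM_\alpha}[\dim\fM_\alpha]\cong\Sym\Bigl(\bigoplus_{\alpha\ne0}\bigoplus_{j\ge0}\IC^s(M_\alpha)[2j+1]\Bigr),
\]
where $\IC^s$ is the IC sheaf of the closure of the stable locus.
\end{Thm}

For quivers without relations this is proved in \cite{MR,DM}. In general, the identity in the Grothendieck group is \cite[Theorem~1.1]{Me}, and purity is \cite[Theorem~1.1]{Ki}. The isomorphism of complexes is the Verdier dual of \cite[Theorem~9.1.12]{BDIKP}, applied to the smooth quotient stacks $\fM_\alpha$. These are orthogonal in the sense of that paper, because $\ext^1$ is symmetric on simple objects.

Define a complex on $U$ by $\CB=\bigoplus_{r(\alpha)>0}\gamma_*\IC^s(G_\alpha)$.

\begin{Prop}\label{image}
We have $P(\CB)=(t-t^{-1})\Log\sN$. The complex $\CB$ has pure stalks and is smooth along the stratification by type.
\end{Prop}

\begin{proof}
Stratify $\fF_\alpha$ by the classes $(\alpha_1,\dots,\alpha_k)$ of the Gieseker Harder--Narasimhan factors. These have slope $\mu$, and $\Delta(\alpha_1)<\dots<\Delta(\alpha_k)$. There are finitely many strata, since the $\alpha_i$ are dimension vectors with sum $\alpha$. By Lemma~\ref{ext2}(1), a stratum is an iterated vector bundle stack over $\prod\fG_{\alpha_i}$, of relative dimension $-\sum_{i<j}\chi(\alpha_j,\alpha_i)$. By the symmetry of $\chi$, its contribution to $\pi_!\BQ_{\fF_\alpha}[\dim\fF_\alpha]$ is the convolution of the complexes $\gamma_*p_!\BQ_{\fG_{\alpha_i}}[\dim\fG_{\alpha_i}]$.

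Theorem~\ref{integrality} applies to the category of Gieseker semistable sheaves with fixed $\mu$ and $\Delta$. So the contributions of all strata are pure of the same weight, and the triangles of the stratification split. For each $\Delta$ the map $\gamma$ is a proper homomorphism of monoids. Taking the convolution over all $\Delta$, we get
\begin{equation}\label{sym}
\bigoplus_\alpha\pi_!\BQ_{\fF_\alpha}[\dim\fF_\alpha]\cong\Sym\Bigl(\bigoplus_{j\ge0}\CB[2j+1]\Bigr).
\end{equation}
In particular, $\CB[1]$ is a direct summand of the left side. So the last two claims follow from Theorem~\ref{pure}.

Now apply $P$ to \eqref{sym}. By Theorem~\ref{pure} the left side gives $\sZ$. Since $\sum_{j\ge0}(-t)^{-2j-1}=1/(t^{-1}-t)$, we obtain
\[
\sZ=\Exp\bigl(P(\CB)/(t^{-1}-t)\bigr).
\]
It remains to use Proposition~\ref{count}.
\end{proof}

For $x=m+D$ put $|x|=\sum m_E$. All terms of $\sN-1$ have $|x|\geq1$, so $\Log\sN$ and $\sN$ agree in the terms with $|x|=1$. Therefore
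\begin{equation}\label{onebundle}
\sum_DP(\CB_{E+D})\,e^D=(-t)^{-\ext^1(E,E)}\,\Pi_{r(E)} .
\end{equation}

\begin{Lem}\label{bound}
Put $\delta(x)=2\kappa(D)+\sum_{E:\,m_E>0}\ext^1(E,E)$. Then $\CB_x$ is concentrated in degrees at most $1-|x|-\delta(x)$.
\end{Lem}

\begin{proof}
For $m\neq0$ the coefficient of $e^x$ in $\sN$ has degree
\[
\chi(E_m,E_m)-\sum m_E(m_E+1)-2\kappa(D)=-\ext^1(E_m,E_m)-|x|-2\kappa(D)\le-|x|-\delta(x).
\]
The function $|x|+\delta(x)$ is subadditive. So this bound on coefficients is preserved by products and by the operators $\psi_k$. It therefore holds for $\Log\sN$, and Proposition~\ref{image} gives the claim.
\end{proof}

\subsection{The IC sheaf of the Uhlenbeck space}
We first split $\CB$ into simple summands. Let $k\nu\colon Y\to U$ be the map $y\mapsto k\,\nu(y)$.

\begin{Prop}\label{decomp}
We have $\CB\cong\CI*\Sym\bigl(\bigoplus_{k\ge1}(k\nu)_*\IC(Y)\bigr)$.
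\end{Prop}

\begin{proof}
Call a subvariety of $U$ {\sf relevant} if it is the closure of the image of a component of $U^\circ_\beta\times(Y^\circ)^\kappa$, with $\kappa\geq0$, under a map
\[
(E,S_1,\dots,S_\kappa)\mapsto E+k_1S_1+\dots+k_\kappa S_\kappa,\qquad k_j\ge1 .
\]
The right side of the proposition is the sum of the direct images of the IC sheaves of the varieties $\overline{U^\circ_\beta}\times\prod_kS^{n_k}Y$. These varieties map to $U$ by finite maps. Each of their components maps birationally onto a relevant subvariety, and each relevant subvariety occurs once. So we must show that $\CB\cong\bigoplus\IC(W)$, the sum being over the relevant $W$.

By the decomposition theorem \cite{BBD}, $\CB$ is a self-dual sum of shifted IC sheaves. Let $\IC(W,\mathcal L)[-j]$ be a summand. By self-duality we may assume $j\ge0$. At a general point $x\in W$, Lemma~\ref{bound} gives
\begin{equation}\label{ineq}
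j-\dim W\le1-|x|-\delta(x).
\end{equation}
The space $U_\alpha$ is covered by the images of finitely many maps
\[
\prod_iU^\circ_{\beta_i}\times\prod_{l=1}^\kappa\Sigma_l\to U_\alpha,\qquad
(E_i,S_l)\mapsto\sum_i m_iE_i+\sum_l\overline{(S_l,k_l)},
\]
where the $\Sigma_l$ are components of $\Sigma$. Each $x=m+D$ is in the image of such a map with distinct $E_i$ and with $\kappa=\kappa(D)$. The source of that map has dimension at most $\delta(x)$, with equality only if all $\Sigma_l$ lie in $Y^\circ$. One of these maps serves a dense set of points $x\in W$, and for them $\dim W\le\delta(x)$. Since $|x|\ge1$, inequality \eqref{ineq} forces $j=0$, $|x|=1$ and $\dim W=\delta(x)$. As $\omega$ is the identity on $Y^\circ$, we conclude that $\CB$ is perverse and that $W$ is relevant.

Now let $W$ be relevant, with general point $x=E+\sum_{j=1}^\kappa k_jS_j$. The $S_j$ are distinct and fixed by $\omega$, and $\dim W=\ext^1(E,E)+2\kappa$. By \eqref{onebundle}, the top cohomology of $\CB_x$ lies in degree $-\dim W$ and is one-dimensional. Since $\CB$ is semisimple and perverse, the local system with which $W$ occurs is generically $\CH^{-\dim W}(\CB)|_W$. So it has rank one.

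All sheaves over $x$ are Mumford stable, so $G_\alpha$ is smooth along $\gamma^{-1}(x)$. Our local system is therefore formed by the top cohomology of the fibers of $\gamma$. Its monodromy permutes the top-dimensional components of a fiber. As the rank is one, the monodromy is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Density is Proposition~\ref{dense}. By Proposition~\ref{decomp}, $\CI$ is a direct summand of $\CB$. So the other claims follow from Proposition~\ref{image}.

(3) The surface $Y$ is normal. So $\IC(Y)_y$ is $\BQ$ in degree $-2$, and it vanishes outside degrees $-2$ and $-1$. For a stable bundle $E$, Proposition~\ref{decomp} shows that $\IC(Y)_y[\ext^1(E,E)]$ is a summand of $\CB_{E+\nu(y)}$. By \eqref{onebundle}, that stalk lies in degrees of the same parity as $\ext^1(E,E)$. Hence $\IC(Y)_y=\BQ[2]$. Applying $P$ to Proposition~\ref{decomp} gives
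\[
P(\CB)=P(\CI)\prod_{y\in Y}\prod_{k\ge1}\bigl(1-q^{-1}e^{k\nu(y)}\bigr)^{-1},
\]
and Proposition~\ref{image} gives the formula.

(2) Here $Y=\emptyset$, so $\CB\cong\CI$. By Proposition~\ref{dense} this means $\gamma_*\IC(G_\alpha)\cong\IC(U_\alpha)$.

Apply the dual of Theorem~\ref{integrality} to the finite full subquivers of $\Gamma$, and take stalks at the origin. The scaling action identifies the stalk of $p_*\BQ$ with $H^\bullet(B\GL_v)$. This gives the formula of Meinhardt and Reineke
\begin{equation}\label{quiver}
\sum_v\frac{(-t)^{\chi_\Gamma(v,v)}}{\prod_i(q;q)_{v_i}}\,z^v=\Exp\Bigl(\frac{\sum_{v\neq0}P(I(v))\,z^v}{t-t^{-1}}\Bigr).
\end{equation}
If $m$ is the bundle part of $v$, then $\chi_\Gamma(v,v)=\chi(E_m,E_m)-2r(E_m)\sum_sv_s\ell_s$. We substitute $z_E=e^E$ and $z_s=e^{\bar s}$, and sum over each $v_s$ by Euler's identity
\[
\sum_{k\ge0}\frac{(q^{-a}z)^k}{(q;q)_k}=\Exp\Bigl(\frac z{1-q}\Bigr)\prod_{c=1}^a\frac1{1-q^{-c}z} .
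\]
The left side of \eqref{quiver} becomes $\sN\cdot\Exp\bigl(\sum_se^{\bar s}/(1-q)\bigr)$. The $\Log$ of the second factor has only terms of rank zero. So for $x$ of positive rank, Proposition~\ref{image} gives $P(\CB_x)=\sum_{v\in\fP(x)}P(I(v))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coprime}]
No bundle of slope $\mu$ has rank less than $r$, so we are in case (a) of Proposition~\ref{dense}. All sheaves in $\fF_\alpha$ are Mumford stable. So $G_\alpha$ is smooth and $\gamma$ is a resolution. The direct image of the shifted constant sheaf is $\IC(U_\alpha)$, and the support condition for this complex says that $\gamma$ is small. The stalks are given by \eqref{onebundle}. On the Weyl plane $\overline{(S,k)}=kS$, so
\[
\Pi_r=\prod_{S\in\BP^1}\prod_{c=1}^r\prod_{k\ge1}(1-q^{-c}e^{kS})^{-1},
\]
which expands to the stated formula.
\end{proof}

\section{Appendix}

\subsection{The category of semistable complexes}
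The proof below adapts to an arbitrary plane the arguments of \cite[\S2]{FGIK}, where the basic inequality is attributed to Kuleshov.

\begin{proof}[Proof of Proposition~\ref{category}]
We allow $-1<\mu<1$, so that we can dualize. The three sheaves of the dual collection are quotients of sums of copies of $\CO(1)$, and subsheaves of sums of copies of $\CO(2)$. So by (P1) and (P2), a sheaf $F$ lies in $\CA$ if and only if
\begin{equation}\label{inheart}
\Hom(\CO(1),F)=0=\Hom(F,\CO(-1)).
\end{equation}
This holds for $F\in\CF$.

Let $\CC'$ be the class of objects described in the proposition. It lies in $\CA$, and the long exact cohomology sequence shows that it is closed under extensions. Let $V\in\CC'$, and let $V'\subset V$ be a subobject in $\CA$ with quotient $V''$. If $J$ is the image of $\CH^0V'\to\CH^0V$, then
\[
\theta(V')=\theta(\CH^{-1}V'')+\theta(J)-\theta(\CH^1V').
\]
We have $\theta(J)\ge0$ by semistability. The sheaf $\CH^{-1}V''$ embeds in a sum of copies of $\CO(-1)$. So the first term is nonnegative, and it vanishes only if $\CH^{-1}V''=0$. The sheaf $\CH^1V'$ is a quotient of a sum of copies of $\CO(1)$. So $-\theta(\CH^1V')\geq0$, with equality only if $\CH^1V'$ is Artin. Thus $\CC'\subset\CC$.

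The equality case shows that a nonzero subobject of $S[-1]$ in $\CC$ has the form $T[-1]$, with $T$ Artin. The map $T\to S$ is nonzero, hence surjective. Comparing dimension vectors gives $T=S$. So $S[-1]$ is simple.

Let $V$ be any other simple object of $\CC$. If $\CH^1V\ne0$, a quotient point of $\CH^1V$ gives a nonzero map $V\to S[-1]$, which is impossible. So $\CH^1V=0$. The termwise dual $V^\vee$ is simple for the opposite plane and the slope $-\mu$. It is not a shifted point, since by (P4) the dual of a shifted point has its cohomology in degree $1$. So $\CH^1(V^\vee)=0$ too. We have $\CH^{-1}V=(\CH^1V^\vee)^*$ and $\CH^{-1}V^\vee=(\CH^1V)^*$. Hence $V$ and its derived dual are both sheaves, that is, $V$ is a locally free sheaf of slope $\mu$.

Let $F'\subset V$ be the part of the Harder--Narasimhan filtration with slopes greater than $\mu$. Both $F'$ and $V/F'$ satisfy \eqref{inheart}: in each case one vanishing is inherited from $V$, and the other follows from the slopes. So $F'$ is a subobject of $V$ in $\CA$. If it were nonzero we would have $\theta(F')<0$. Thus $V\in\CF$. A saturated subsheaf of slope $\mu$ is a subobject in $\CC$, so $V$ is a stable bundle. All simple objects of $\CC$ lie in $\CC'$, and hence $\CC=\CC'$.

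Finally, let $E$ be a stable bundle and let $V'\subset E$ be a subobject in $\CC$. Then $\CH^0V'$ is a subsheaf of $E$ with $\theta=0$, so its rank is $0$ or $r(E)$. In the first case $V'$ is Artin, so it is zero by (P4). In the second case $E/V'$ is an object of $\CF$ of rank zero, so $V'=E$.
\end{proof}

\subsection{Density of stable bundles}
On the ordinary plane the next lemma is due to Dr\'ezet and Le Potier \cite{DL}.

\begin{Lem}\label{half}
No stable bundle has $\Delta=1/2$.
\end{Lem}

\begin{proof}
Suppose that $E$ is such a bundle of least rank, and let $\alpha$ be its class, so that $\chi(\alpha,\alpha)=0$. For every simple object $B\not\cong E$ we have $\chi(B,\alpha)=-\ext^1(B,E)\le0$. Consider a non-simple object of $\CC$ of class $\alpha$. Its composition factors $B$ must all satisfy $\chi(B,\alpha)=0$. So they are not Artin, and by \eqref{disc} they are bundles of smaller rank with $\Delta=1/2$. This is impossible. Hence $U_\alpha=U_\alpha^\circ$ is a smooth projective curve.

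By Tsen's theorem there is a universal Kronecker complex $\CV$ on the component containing $E$. Put $b=(\deg\CV_j)_j$. The complex of vector bundles $C^\bullet(E,\CV)$ has degree $\chi(\alpha,b)$ and is exact away from $E$. Near $E$ it is quasi-isomorphic to a map of line bundles in degrees $0$ and $1$. This map vanishes at $E$, and its derivative there is the Kodaira--Spencer class, which is nonzero. So the cohomology of the complex is a skyscraper of length one in degree $1$, and $\chi(\alpha,b)=-1$. The same argument for $C^\bullet(\CV,E)$ gives $-\chi(b,\alpha)=-1$. But $\chi(\alpha,b)\equiv\chi(b,\alpha)\pmod3$ by \eqref{euler}, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dense}]
Suppose that there is a bundle $E$ as in (b). Since $\Ext^2(E,-)$ vanishes on $\CC$, every semisimple object of class $\alpha$ contains $E$. This gives the assertions of (b). Those of (c) follow from Proposition~\ref{category}. Assume that we are in neither case, and put $r=r(\alpha)$. Quot spaces are nonempty, so $\fF_\alpha\to U_\alpha$ is surjective. As $\fF_\alpha$ is smooth of pure dimension, it suffices to show that the complement of the stable bundles has positive codimension in it.

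A sheaf in $\fF_\alpha$ that is not Mumford stable is an extension of nonzero sheaves from $\CF$, of classes $\alpha'$ and $\alpha''$. The stack of such extensions has dimension $\dim\fF_\alpha+\chi(\alpha',\alpha'')$ and is representable over $\fF_\alpha$. So we need $\chi(\alpha',\alpha'')<0$. Every composition factor $B$ of such an extension is Artin or is a bundle of rank less than $r$. So $\chi(B,\alpha)\le0$, and therefore $\chi(\alpha',\alpha)\le0$ and $\chi(\alpha'',\alpha)\le0$. Suppose that $\chi(\alpha',\alpha'')\ge0$. By symmetry we may assume $\Delta(\alpha')\le\Delta(\alpha)\le\Delta(\alpha'')$. Then \eqref{disc} gives
\[
1\le\Delta(\alpha')+\Delta(\alpha)\le\Delta(\alpha')+\Delta(\alpha'')\le1 .
\]
Since $\Delta(\alpha)$ is a weighted mean of the other two, all three equal $1/2$. So $\chi(\alpha,\alpha)=0$, and $\chi(B,\alpha)=0$ for every composition factor $B$. Then $B$ is a stable bundle with $\Delta=1/2$, contrary to Lemma~\ref{half}.

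It remains to consider Mumford stable sheaves $F$ that are not locally free. Write $\pi(F)=E+D$ with $E=F^{**}$, and fix $\ell=\ell(D)>0$ and $\kappa=\kappa(D)\le\ell$. The bundle $E$ varies in a stack of dimension $\dim\fF_\alpha-2r\ell$, and $D$ varies in a set of dimension at most $2\kappa$. By \eqref{dimquot}, the locus of these $F$ has codimension at least $r\ell-\kappa$. This is positive unless $r=1$ and $\kappa=\ell$. In that case $X$ is not the ordinary plane, and $D$ is a sum of $\kappa$ points $S$ with $\ell(S)=1$. By (P5), $D$ then varies in dimension at most $\kappa$, so the codimension is at least $\kappa>0$.
\end{proof}

\end{document}
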